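\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmD}{Theorem D}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\med}{med}

\begin{document}

\title{A short proof of the correspondence between\\
convergence actions and Specker compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}

Toromanoff proved that a convergence action of a locally compact group $G$
yields a quasi-Specker compactification of $G$, and conversely that a compactly
generated $G$ acts continuously and with the convergence property on each of its
Specker compactifications. We give short self-contained proofs of both theorems.
The first is reduced to one computation with the median of three numbers. The
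second is reduced to one observation: if $f$ is locally constant near the
boundary, there is a compact set $K\subseteq G$ such that, for every $g\in G$,
the map $x\mapsto(f(x),f(gx))$ takes all its values on $K\cup g^{-1}K$.

\section{Introduction}

The convergence property, isolated by Gehring and Martin \cite{GM}, describes
how a group acts on a compact space. Specker compactifications, studied by Abels
\cite{Ab}, are defined by how the group multiplies on itself. In \cite{To},
Toromanoff related the two notions by a theorem and a converse. We prove both
again, in the same generality.

\medskip

Throughout, $G$ is a non-compact locally compact Hausdorff group, and a
\emph{compactum} is a compact Hausdorff space. No metrizability is assumed. A
net on $G$ is \emph{wandering} if it has no cluster point in $G$, that is, if it
eventually leaves each compact subset.

Let $G$ act continuously on a compactum $T$, and let $a,b\in T$. A net $(g_n)$
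\emph{collapses to $a$ except at $b$} if, given a compact set
$C\subseteq T\setminus\{b\}$ and a neighborhood $V$ of $a$, we eventually have
$g_nC\subseteq V$. The points $a$ arising in this way form the \emph{limit set}
$\Lambda$. We have a \emph{convergence action} if each wandering net admits a
collapsing subnet.

A compactum $X$ in which $G$ is open and dense is a \emph{quasi-Specker
compactification} if:
\begin{itemize}
\item[(R)] the map $X\times G\to X$, $(x,h)\mapsto xh$, is continuous, where we
put $xh=x$ for $x\notin G$;
\item[(L)] each left translation of $G$ has a continuous extension
$x\mapsto gx$ to $X$.
\end{itemize}
It is a \emph{Specker compactification} if moreover $X\setminus G$ is totally
disconnected. Condition (L) does not require any continuity in the variable $g$.

\medskip

The first theorem concerns Gerasimov's \emph{attractor sum} topology on
$G\sqcup T$ (see \cite{Ge} and Definition \ref{sum} below). We keep the letters
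that the two theorems have in \cite{To}.

\begin{thmA}[Theorem \ref{A}]
Consider a convergence action of $G$ on a compactum $T$ with $|T|\neq2$. Then
$G$ acts continuously on the attractor sum $G\sqcup T$, and the closure of $G$
in this space, with the restricted action, is a quasi-Specker compactification.
\end{thmA}

\begin{thmD}[Theorem \ref{D}]
Suppose that $G$ is compactly generated, and let $X$ be a Specker
compactification of $G$. Then $(g,x)\mapsto gx$ is a continuous convergence
action on $X$, with limit set $X\setminus G$.
\end{thmD}

The applications to ends and to pullbacks (Corollaries B, C and E of \cite{To})
are derived there from these theorems, and we do not repeat the derivations.

\medskip

The proof of Theorem A in \cite{To} establishes in turn the Hausdorff property,
a description of the convergent nets, and the continuity of the right action,
which takes a uniform estimate on compact sets. The left action needs a parallel
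argument. Here the Hausdorff property and both continuity statements come from
one pointwise computation, Lemma \ref{median}. The idea of taking a majority
among three points is not new. It underlies Gerasimov's proof of the Hausdorff
property \cite[Prop.~8.2.4]{Ge} and Bowditch's compactification of the space of
triples \cite[\S1]{Bo1}, and our medians express it in terms of functions. For
discrete groups, see also \cite[Prop.~2.3]{BCZZ}, and \cite{Ge,dS}, where (R)
appears under the name of perspectivity.

The larger saving is in Theorem D. Its proof in \cite{To} passes through Abels'
Boolean algebras of almost invariant sets and their description in a Cayley
graph. It then builds neighborhoods with connected complements by rerouting
paths, and proves a nesting lemma for their translates. The continuity of the
action is a separate result, quoted from \cite[Lemma~3.1]{Ab}. We replace all of
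these steps, including the quoted one, by Lemma \ref{key}. Letting $g$ tend to
$1$ in that lemma gives continuity, and letting $g$ tend to infinity gives the
convergence property.

For the ends of a finitely generated group, the convergence property goes back
to Freudenthal \cite{Fr}; see \cite{Cor} for the history. Short proofs are due to
Bowditch \cite{Bo2} and, for proper actions on connected, locally connected,
locally compact metrizable spaces, to Hruska and Walsh \cite[Cor.~3.10]{HW}. It
is remarked in \cite{To} that Bowditch's argument adapts to locally compact
groups, which accounts for one of the three assertions of Theorem D. Following a
path until it meets the boundary of an almost invariant set is a classical
device, and the case of Lemma \ref{key} where $g$ tends to infinity is a form of
the classical nesting lemma for such sets (see \cite{Coh}). Our contribution is
to apply the device to the pair $(f(x),f(gx))$, which gives a single statement
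valid for all $g$.

\subsubsection*{Structure of the paper}

Section \ref{prelim} lists the facts of general topology that we use, which are
our only outside input. Theorem A is proved in section \ref{secA} and Theorem D
in section \ref{secD}. These two sections are independent of each other.

\section{Preliminaries}\label{prelim}

We use the following standard properties of compacta (see \cite{En}).
\begin{itemize}
\item A net converges to $x$ as soon as all its cluster points equal $x$.
\item Given disjoint closed sets $A$ and $B$, some continuous real function
equals $0$ on a neighborhood of $A$ and $1$ on a neighborhood of $B$ (Urysohn's
lemma).
\item In a totally disconnected compactum, the clopen sets separate points.
\end{itemize}

We also record three direct consequences of the definition of collapsing, for a
continuous action of $G$ on a compactum $T$.
\begin{itemize}
\item[(C1)] If $(g_n)$ collapses to $a$ except at $b$, and $x_n\to x\neq b$,
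then $g_nx_n\to a$. Indeed, $x$ has a compact neighborhood missing $b$.
\item[(C2)] If $(g_n)$ does not collapse to $a$ except at $b$, then along some
subnet there are points $x_n\to x\neq b$ with $g_nx_n\to z\neq a$. Indeed, take
$C$ and $V$ for which the definition fails, choose $x_n\in C$ with
$g_nx_n\notin V$ for a cofinal set of indices, and use compactness.
\item[(C3)] If $|T|\geqslant3$, collapsing nets are wandering. Indeed, a cluster
point in $G$ would send every point of $T\setminus\{b\}$ to $a$.
\end{itemize}

\section{The attractor sum}\label{secA}

In this section we prove Theorem A, treating left and right multiplication
together.

Fix a convergence action of $G$ on a compactum $T$. When $|T|=1$, the attractor
sum is taken in \cite{To} to be the one-point compactification. The theorem then
holds because multiplying a wandering net by a convergent net, on either side,
gives a wandering net. So we assume $|T|\geqslant3$, and we put $X=G\sqcup T$.

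\begin{defi}\label{sum}
A net on $X$ is \textbf{elementary with target $x$} if it is
\begin{itemize}
\item a net on $G$ converging in $G$ to $x\in G$, or
\item a net on $T$ converging in $T$ to $x\in T$, or
\item a net on $G$ collapsing to $x\in T$.
\end{itemize}
A set $P\subseteq X$ is closed in the \textbf{attractor sum} if it contains the
targets of all elementary nets on $P$.
\end{defi}

This is the definition used in \cite{To}: the sets $P\cap G$ and $P\cap T$ must
be closed in $G$ and $T$, and $P$ must contain every point to which a net on
$P\cap G$ collapses. In particular $G$ is open in $X$ and keeps its topology.
Subnets of an elementary net are elementary with the same target, and we have:
\begin{itemize}
\item[(a)] An elementary net converges in $X$ to its target. Otherwise some
subnet would lie in a closed set missing the target.
\item[(b)] A function $\varphi:X\to\R$ is continuous if
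$\varphi(x_n)\to\varphi(x)$ for every elementary net $(x_n)$ with target $x$.
Indeed, preimages of closed sets are then closed.
\item[(c)] Every net on $X$ has an elementary subnet, by the compactness of $T$
and the convergence property.
\end{itemize}

We treat a point $t\in T$ as a constant map, putting $th=t$ and $tp=t$ for
$h\in G$ and $p\in T$. Thus $gxh\in X$ and $xp\in T$ are defined for all
$x\in X$, $g,h\in G$ and $p\in T$.

Fix distinct points $p_1,p_2,p_3\in T$. We call \textbf{test functions} the real
functions on $X$ of the following two kinds:
\begin{itemize}
\item the compactly supported continuous functions on $G$, extended by $0$ on
$T$;
\item the functions $f^*(x)=\med\bigl(f(xp_1),f(xp_2),f(xp_3)\bigr)$, where
$f:T\to\R$ is continuous and $\med$ is the middle one of three real numbers.
\end{itemize}
Since $f^*=f$ on $T$, Urysohn's lemma shows that the test functions separate the
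points of $X$.

\begin{lem}\label{median}
Let $g_n\to g$ and $h_n\to h$ in $G$, and let $(x_n)$ be elementary with target
$x$. Then $\varphi(g_nx_nh_n)\to\varphi(gxh)$ for every test function $\varphi$.
\end{lem}

\begin{proof}
The restrictions of $\varphi$ to $G$ and to $T$ are continuous, which settles
the first two types of elementary nets. Suppose that $(x_n)$ collapses to $x$
except at $b$, so that $gxh=gx\in T$. The net $y_n=g_nx_nh_n$ is wandering, since
$(x_n)$ is wandering by (C3). If $\varphi$ is of the first kind, we therefore
have $\varphi(y_n)=0=\varphi(gx)$ eventually.

For at least two indices $i$ we have $hp_i\neq b$, and for these (C1) gives
$y_np_i\to gx$. The median of three numbers lies between any two of them, so
$f^*(y_n)\to f(gx)=f^*(gx)$.
\end{proof}

\begin{thm}\label{A}
The space $X$ is a compactum, and the map $G\times X\times G\to X$,
$(g,x,h)\mapsto gxh$, is continuous. The closure $\overline G$ of $G$ equals
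$G\sqcup\Lambda$ and is a quasi-Specker compactification.
\end{thm}

\begin{proof}
By (a) and (c), $X$ is compact. By (b) and Lemma \ref{median} with $g_n=h_n=1$,
the test functions are continuous, so $X$ is Hausdorff. It follows from (a) and
(c) that any net converging to $x$ has an elementary subnet with target $x$.
Together with (a), this gives $\overline G=G\sqcup\Lambda$.

Let $(g_n,x_n,h_n)\to(g,x,h)$, and let $z$ be a cluster point of $(g_nx_nh_n)$.
Pass to a subnet along which $g_nx_nh_n\to z$ and $(x_n)$ is elementary with
target $x$. Lemma \ref{median} gives $\varphi(z)=\varphi(gxh)$ for all test
functions $\varphi$, so $z=gxh$. This proves continuity. The maps
$x\mapsto gxh$ preserve $G$, hence $\overline G$, so $\overline G$ satisfies (R)
and (L).
\end{proof}

\section{Compactly generated groups}\label{secD}

In this section we prove Theorem D. Fix a compact generating set $F=F^{-1}$ of
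$G$ and a Specker compactification $X$, and write $\partial=X\setminus G$. Since
$G$ is dense, the extensions given by (L) form an action of $G$ on $X$ by
homeomorphisms.

\begin{defi}
A continuous map $f:X\to\R^d$ is \textbf{flat} if each point of $\partial$ has a
neighborhood in $X$ on which $f$ is constant.
\end{defi}

A point $a\in\partial$ can be separated from any other point $z\in X$ by a flat
real function. Indeed, choose a clopen subset $A$ of $\partial$ with $a\in A$
and $z\notin A$, and apply Urysohn's lemma to $A$ and
$(\partial\setminus A)\cup\{z\}$.

\begin{lem}\label{key}
For each flat map $f$ there is a compact set $K\subseteq G$ such that, for every
$g\in G$, the map $\Phi_g(x)=(f(x),f(gx))$ satisfies
$\Phi_g(X)=\Phi_g(K\cup g^{-1}K)$.
\end{lem}

\begin{proof}
Let $a\in\partial$, and let $V$ be an open neighborhood of $a$ on which $f$ is
constant. As $aF=\{a\}$ and $F$ is compact, (R) provides an open neighborhood
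$W_a\subseteq V$ of $a$ with $W_aF\subseteq V$. The set
$K=\{1\}\cup\bigl(X\setminus\bigcup_{a\in\partial}W_a\bigr)$ is a compact subset
of $G$, and $f(xs)=f(x)$ whenever $x\notin K$ and $s\in F$. Therefore
\[
\Phi_g(xs)=\Phi_g(x)\qquad
\text{for all } x\in G\setminus(K\cup g^{-1}K)\text{ and } s\in F.
\]
Given $x\in G$, choose $s_1,\dots,s_m\in F$ with $xs_1\cdots s_m=1$. The sequence
$x,\ xs_1,\ xs_1s_2,\ \dots$ reaches $K\cup g^{-1}K$, since $1\in K$, and
$\Phi_g$ is constant along it up to and including its first point in that set.
So $\Phi_g(G)$ lies in the compact set $\Phi_g(K\cup g^{-1}K)$. As $\Phi_g$ is
continuous and $G$ is dense, so does $\Phi_g(X)$.
\end{proof}

\begin{thm}\label{D}
The action of $G$ on $X$ is continuous, it is a convergence action, and its limit
set is $\partial$.
\end{thm}

\begin{proof}
We first pass to the limit in Lemma \ref{key}. Let $f$ be flat, and let $(g_n)$
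and $(x_n)$ be nets on $G$ and on $X$ such that, in $X$,
\[
g_n\to a,\qquad g_n^{-1}\to b,\qquad x_n\to x,\qquad g_nx_n\to z.
\]
The lemma gives $k_n\in K$ such that $(f(x_n),f(g_nx_n))$ equals
$(f(k_n),f(g_nk_n))$ or $(f(g_n^{-1}k_n),f(k_n))$. Along a subnet, the same case
always occurs and $k_n\to k\in K$. By (R),
\begin{equation}\label{alt}
(f(x),f(z))=(f(k),f(ak))\qquad\text{or}\qquad(f(x),f(z))=(f(bk),f(k)).
\tag{$*$}
\end{equation}

\emph{Continuity.} Let $g_n\to1$ and $x_n\to x\in\partial$, and let $z$ be the
limit of a subnet of $(g_nx_n)$. Here $a=b=1$, so \eqref{alt} gives $f(z)=f(x)$
for every flat $f$, whence $z=x$. Thus the action is continuous at $(1,x)$. This
also holds for $x\in G$, as $G$ is open. Writing $g'x'=g\bigl((g^{-1}g')x'\bigr)$
and using (L), we get continuity at every point $(g,x)$.

\emph{Convergence.} A wandering net has a subnet with $g_n\to a$ and
$g_n^{-1}\to b$, and necessarily $a,b\in\partial$. We claim that this subnet
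collapses to $a$ except at $b$. If not, by (C2) we may assume that
$x_n\to x\neq b$ and $g_nx_n\to z\neq a$. Take a flat map $f:X\to\R^2$ whose
first coordinate separates $a$ from $z$ and whose second separates $b$ from $x$.
Since $ak=a$ and $bk=b$, \eqref{alt} gives $f(z)=f(a)$ or $f(x)=f(b)$, a
contradiction.

\emph{Limit set.} Each $a\in\partial$ is the limit of a net on $G$. This net is
wandering, and we have just shown that some subnet collapses to $a$. Conversely,
let $(g_n)$ collapse to $a$ except at $b$, and pick $h\in G\setminus\{b\}$. The
net $(g_nh)$ converges to $a$ and is wandering by (C3), so $a\in\partial$.
\end{proof}

Compact generation was used only in Lemma \ref{key}, and total disconnectedness
only to separate points by flat functions. Neither hypothesis can be dropped, as
explained in \cite{To}.

\end{document}
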